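# Iterative Thresholding Converges for Every Rule and Almost All Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence theorem for She's thresholding-based iterative selection procedure (TISP) shows that a penalized least-squares objective decreases. Later results give convergence of the iterates under further assumptions on the penalty, such as convexity or the Kurdyka–Łojasiewicz inequality. We remove these assumptions. For every thresholding rule, in all dimensions, and for almost all data $(X,y)$, TISP converges from every starting point. The step-size condition is sharp, and the rate is geometric unless the limit interpolates the data. We also settle whether randomness in $y$ alone suffices for such a guarantee. It does for every design if the penalty is concave or the rule is infinitely differentiable. It does not in general: for each finite $K$ we construct a $C^K$ rule and a design for which every response in an open set admits a nonconvergent TISP sequence.

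## 1 Introduction

She [12] proposed to fit sparse regression models by alternating a gradient step with an arbitrary thresholding rule. His convergence theorem [12, Theorem 3.1] gives descent of an associated objective, and stationarity of limit points is deduced from it. It leaves open whether the coefficients converge. When there are more predictors than observations, it does not even provide a limit point.

This paper studies convergence of the whole sequence for the full class of rules in [12]. Section 2 explains why we work with residuals. Section 3 gives the main theorem and compares it with earlier work. Section 4 treats fixed designs, and Section 5 lists the remaining questions. The proofs are in the Appendix.

## 2 Motivation – From Coefficients to Residuals

Let $X=[x_1,\dots,x_p]\in\mathbb R^{n\times p}$, $y\in\mathbb R^n$, $\Sigma=X^TX$ and $A=I-\Sigma$. TISP is the iteration
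$$t^{(j)}=A\beta^{(j)}+X^Ty,\qquad \beta^{(j+1)}=\Theta(t^{(j)}),\tag{2.1}$$
where $\Theta$ acts componentwise. Vector norms are Euclidean and matrix norms are spectral. "Almost every" refers to Lebesgue measure.

By Ostrowski's classical observation, a bounded sequence whose increments tend to zero has a connected set of limit points. One would like to combine this with Sard's theorem to obtain convergence for generic data.

Three things prevent this when $p>n$. The objective need not be coercive. The vector $X^Ty$ ranges over a proper subspace of $\mathbb R^p$. Finally, stationary points may form continua for every $y$. For example, with hard-thresholding and $X=(1/2,1/2)$, every solution of $X\beta=y$ with two large entries is a fixed point.

In this example the residual $r=y-X\beta$ is constant along each continuum. We show that convergence of the residuals always forces convergence of the coefficients. It is then enough to show that the set of stationary residuals is small.

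## 3 Convergence for an Arbitrary Thresholding Rule

### 3.1 Thresholding Rules and Step Sizes

As in [12], a *thresholding rule* is an odd nondecreasing function $\Theta$ with $0\le\Theta(t)\le t$ for $t\ge0$ and $\Theta(t)\to\infty$ as $t\to\infty$. It need not be continuous. Put
$$R(u)=\int_0^{|u|}\sup\{t:\Theta(t)\le v\}\,dv,\qquad P(u)=R(u)-\frac{u^2}2,$$
$$f(\beta)=\frac12\|y-X\beta\|^2+\sum_iP(\beta_i).$$
The function $R$ is convex, and $t\in\partial R(u)$ exactly when $\Theta(t-)\le u\le\Theta(t+)$. For vectors, write $R(\beta)=\sum_iR(\beta_i)$.

We call $\beta$ *stationary* if $A\beta+X^Ty\in\partial R(\beta)$. Where $\Theta$ is continuous, this is the $\Theta$-equation
$$\beta=\Theta(A\beta+X^Ty).\tag{3.1}$$

Our step-size condition is
$$(\|X\|^2-1)\{\Theta(t')-\Theta(t)\}<t'-t\qquad\text{for all }t<t'.\tag{3.2}$$
Let $\mathcal L_\Theta=1-1/\operatorname{Lip}(\Theta)$, with $1/\infty=0$, be the curvature constant of [13]. Condition (3.2) holds in She's range $\|X\|^2<2-\mathcal L_\Theta$. It also holds for every rule at the scaling $\|X\|=1$ used in [12], where the original theorem gives only monotonicity for discontinuous rules. The condition cannot be weakened.

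**Proposition 3.1.** *If (3.2) fails for a given $\Theta$ and a given value of $\|X\|$, then some TISP sequence with this value and $n=p=1$ does not converge. If $\|X\|^2>2-\mathcal L_\Theta$, this happens on an open set of nearby data $(X,y)$.*

### 3.2 Convergence of the Iterates

The first result holds for all data.

**Theorem 3.1.** *Assume (3.2). For every starting point:*

1. *$f(\beta^{(j)})$ is nonincreasing, $\beta^{(j)}$ is bounded, $\beta^{(j+1)}-\beta^{(j)}\to0$, and all limit points are stationary.*
2. *$\beta^{(j)}$ converges if and only if $X\beta^{(j)}$ converges.*

*The same holds if each coordinate has its own rule satisfying (3.2).*

Our main theorem places no further condition on the rule.

**Theorem 3.2.** *Fix any thresholding rule and any $n,p$. For almost every $(X,y)$ satisfying (3.2), TISP converges from every starting point to a stationary point $\beta^*$.*

*If $X\beta^*\ne y$, then $\beta^*$ solves (3.1) and $\|\beta^{(j)}-\beta^*\|\le Cq^j$ for some $C$ and $q<1$ depending on the sequence. If $X\beta^*=y$, then $\beta^*$ solves (3.1) provided that $\Theta$ is right-continuous on $[0,\infty)$.*

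The exceptional set does not depend on the starting point, which may therefore be computed from the data. When $n>p$, interpolation is impossible for almost all data, so the convergence is geometric.

### 3.3 Related Work

For convex penalties, convergence is classical [6, 7]. Bayram [4] proves it in the range $\|X\|^2<2-\mathcal L_\Theta$ when $f$ is convex. A similar slope condition excludes two-cycles in the networks of Marcus and Westervelt [10].

Particular nonconvex rules are treated in [5, 14]. The general theorem of Attouch, Bolte and Svaiter [2] assumes a bounded sequence and the Kurdyka–Łojasiewicz inequality. Zeng, Lin and Xu [16] assume coercivity and a restricted form of that inequality. An arbitrary rule need not satisfy it. When it does hold, Theorem 3.1 supplies the boundedness required in [2].

Generic convergence via Sard's theorem is a known strategy. For example, [8] treats bounded sequences for semialgebraic objectives with a generic linear perturbation in $\mathbb R^p$. There the critical points are isolated, which Section 2 shows can fail here.

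Our boundedness proof applies a theorem of Meshulam [11]. The counterexample in Section 4 borrows from Whitney's critical arc [15], Kolmogorov's superposition construction, Toland duality, and the nonconvergent gradient trajectories discussed in [1]. The new difficulty is that the objective must be a quadratic plus a separable penalty, and divergence must persist as $y$ varies in every direction.

## 4 Fixed Designs

In a fixed-design model only $y$ is random, so Theorem 3.2 does not apply directly.

### 4.1 Assumptions on $\Theta$

Let $\psi(t)=t-\Theta(t)$. We call $\Theta$ *regular of order $m$* if all but countably many points have a neighborhood on which $\psi$ is either monotone or $C^m$.

Every rule whose penalty is concave on $[0,\infty)$ is regular of all orders, and so is every piecewise $C^\infty$ rule. This covers the soft, hard, SCAD and hybrid rules of [12].

### 4.2 Convergence for Almost Every Response

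**Theorem 4.1.** *Fix $\Theta$ and $X$ satisfying (3.2).*

1. *Suppose that $X$ has full column rank, or that $\Theta$ is regular of order $\operatorname{rank}X$. Then for almost every $y$, TISP converges from every starting point.*
2. *With no further assumption, let coordinate $i$ use the rule $t\mapsto\lambda_i\Theta(t/\lambda_i)$. Then for almost every $(\lambda,y)\in(0,\infty)^p\times\mathbb R^n$, TISP converges from every starting point.*

### 4.3 Divergence on an Open Set of Responses

It is natural to expect part 1 to hold for every rule. This is false, and no fixed finite amount of smoothness repairs it.

**Theorem 4.2.** *For every integer $K\ge1$ and every $\varepsilon>0$, there are a $C^K$ thresholding rule with $0\le\Theta'\le1+\varepsilon$, a design with $XX^T=I$, and a nonempty open set of responses, such that for each of these responses some TISP sequence does not converge.*

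Here $\|X\|^2=1<2-\mathcal L_\Theta$, so the strict hypothesis of She's theorem holds. Under Gaussian noise the bad responses have positive probability. The bound on $\Theta'$ is also sharp, because $\Theta'\le1$ makes the penalty convex.

## 5 Discussion

Under the sharp step-size condition, every rule gives convergence for almost all data. For arbitrary rules, "almost all data" cannot be replaced by "every design and almost every response".

Some questions remain. The starting point in Theorem 4.2 depends on $y$, and we do not know whether it can be taken to be zero. We have not determined the least smoothness needed for a design of given rank. We also give no rate for interpolating limits.

## Appendix A: Proofs

### A.1 Proofs of Proposition 3.1 and Theorem 3.1

Put $\kappa=\|X\|^2-1$.

For Proposition 3.1, suppose (3.2) fails at $t<t'$. Then $\kappa>0$ and $\Theta(t)<\Theta(t')$. Take $X=\sqrt{1+\kappa}$ and choose $y$ with
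$$t'+\kappa\Theta(t)\le Xy\le t+\kappa\Theta(t').$$
The nonincreasing map $s\mapsto Xy-\kappa\Theta(s)$ sends each of $(-\infty,t]$ and $[t',\infty)$ into the other. Starting at $\Theta(t)$, the iterates are therefore alternately at most $\Theta(t)$ and at least $\Theta(t')$. If $\|X\|^2>2-\mathcal L_\Theta$, both displayed inequalities can be made strict. They then persist for nearby data.

We turn to Theorem 3.1. The argument is unchanged for coordinate-specific rules.

*Descent.* Let $\Delta_j=\beta^{(j+1)}-\beta^{(j)}$. Up to a constant, $f(\beta)=R(\beta)-\frac12\beta^TA\beta-y^TX\beta$. Hence
$$f(\beta^{(j)})-f(\beta^{(j+1)})=\{R(\beta^{(j)})-R(\beta^{(j+1)})+\langle t^{(j)},\Delta_j\rangle\}+\tfrac12\Delta_j^TA\Delta_j.\tag{A.1}$$
We have $t^{(j)}\in\partial R(\beta^{(j+1)})$ and $A\succeq-\kappa I$. So (A.1) is at least the corresponding Bregman divergence of $R-\kappa\|\cdot\|^2/2$. By (3.2), this function is convex, and strictly convex if $\kappa\ne0$. Thus $f(\beta^{(j)})$ is nonincreasing. As $f\ge0$, (A.1) tends to zero.

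*Boundedness.* We use Meshulam's theorem [11], in the form given in [3, Fact 1.1]. Fix finitely many affine subspaces of $\mathbb R^p$ and a number $\bar\omega<2$. Then any sequence obtained by successively applying maps $(1-\omega)I+\omega\operatorname{Proj}$, with $0\le\omega\le\bar\omega$ and $\operatorname{Proj}$ a projection onto one of the subspaces, is bounded.

Suppose $\|X\|^2<2$. Choose $\beta^\circ$ with $\Sigma\beta^\circ=X^Ty$, and an orthonormal eigenbasis $v_k$ of $\Sigma$. The map $\beta\mapsto A\beta+X^Ty$ is a composition of such maps for the hyperplanes $v_k^T(\beta-\beta^\circ)=0$, with the eigenvalues as parameters. Thresholding multiplies each coordinate by a number in $[0,1]$, so it is such a composition for the coordinate hyperplanes. The theorem applies.

If $\|X\|^2\ge2$, then (3.2) makes $\psi$ strictly increasing. So $P$ is coercive, and descent gives boundedness.

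*Increments.* If $\kappa\ne0$, pass to a subsequence on which $(\beta^{(j)},\beta^{(j+1)})$ converges. The limiting Bregman divergence is zero, so the two limits agree. Hence $\Delta_j\to0$.

If $\kappa=0$, then $A\succeq0$ and (A.1) gives $A\Delta_j\to0$. Suppose $\Delta_j\to v\ne0$ along a subsequence. Then $Av=0$. Since $\Delta_j=\Theta(t^{(j)})-\Theta(t^{(j-1)})$, monotonicity gives $v_i(t_i^{(j)}-t_i^{(j-1)})>0$ whenever $v_i\ne0$ and $j$ is large in the subsequence. This contradicts $v^T(t^{(j)}-t^{(j-1)})=v^TA\Delta_{j-1}=0$.

Limit points are now stationary because $\partial R$ has a closed graph.

*Part 2.* Suppose $r^{(j)}=y-X\beta^{(j)}\to r^*$. Let $\Omega$ be the set of limit points of $\beta^{(j)}$. Its $i$th coordinate projection is a compact interval $I_i$. Stationarity gives $u+x_i^Tr^*\in\partial R(u)$ for all $u\in I_i$. Therefore
$$\Theta(u+x_i^Tr^*)=u\qquad(u\in\operatorname{int}I_i).\tag{A.2}$$

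Choose $\beta^*\in\Omega$ for which $J=\{i:\beta_i^*\in\operatorname{int}I_i\}$ has maximal size, and put
$$\mathcal N=\{v:Xv=0,\ v_i=0\text{ for }i\notin J\}.$$
If $\beta\in\Omega$ is close to $\beta^*$, maximality forces $\beta_i$ to be the same endpoint of $I_i$ as $\beta_i^*$ for each $i\notin J$. Hence $\beta-\beta^*\in\mathcal N$.

On the other hand, let $\delta>0$ be small, $j$ large and $\|\beta^{(j)}-\beta^*\|\le\delta$. Then (A.2) gives $(\Delta_j)_i=x_i^T(r^{(j)}-r^*)$ for $i\in J$. Thus $\Delta_j\perp\mathcal N$.

If the sequence does not converge, then for small $\delta$ it repeatedly comes arbitrarily close to $\beta^*$ and later leaves this ball. The first exit points have a limit point $\beta\in\Omega$ with $\|\beta-\beta^*\|=\delta$. Summing the increments gives $\beta-\beta^*\perp\mathcal N$, a contradiction. ∎

### A.2 Proof of Theorem 3.2

Let $\mathcal R$ be the set of residuals of stationary points. The limit points of $r^{(j)}$ form a connected subset of $\mathcal R$. By Theorem 3.1,
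$$\text{every TISP sequence converges if }\mathcal H^1(\mathcal R)=0,\tag{A.3}$$
where $\mathcal H^1$ is one-dimensional Hausdorff measure.

We use a consequence of the area formula [9, 3.2.3]. Let $G$ be locally Lipschitz from an open subset of $\mathbb R^N$ to $\mathbb R^N$, and let $E$ be a null set. Then the preimage of almost every point is countable, avoids $E$, and consists of points where $G$ has an invertible derivative.

We also use Minty's parametrization. Each $a\in\mathbb R$ is uniquely $u+t$ with $t\in\partial R(u)$. The function $U(a)=u$ is nondecreasing and 1-Lipschitz. Put $S(a)=a-2U(a)$. The stationary points are the vectors $U(a)$ for which
$$X^Tr=S(a),\qquad y=r+XU(a).\tag{A.4}$$

*Convergence.* On $\{r_k\ne0\}$, the first equation expresses row $k$ of $X$ through $r$, $a$ and the remaining rows $X'$. This defines a locally Lipschitz map $(X',r,a)\mapsto(X,y)$ between spaces of dimension $np+n$.

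Let $E$ be the set where some $a_i$ either is a point of nondifferentiability of $U$, or equals $t+\Theta(t)$ or $t+\Theta(t\pm)$ for a discontinuity $t$ of $\Theta$. This set is null. Applying the area formula for each $k$ shows that $\mathcal R$ is countable for almost all data. So $\beta^{(j)}\to\beta^*$ and $t^{(j)}\to t^*$.

*The limit.* Put $a^{(j)}=t^{(j)}+\beta^{(j+1)}$ and $a^*=t^*+\beta^*$. Each $\beta_i^*$ is one of $\Theta(t_i^*)$ and $\Theta(t_i^*\pm)$. If $r^*\ne0$, avoidance of $E$ shows that $\Theta$ is continuous at each $t_i^*$, so (3.1) holds.

If $r^*=0$, then $t^*=\beta^*$. For $\beta_i^*>0$ we get $\beta_i^*\le\Theta(\beta_i^*+)\le\beta_i^*$. Right-continuity and oddness give (3.1).

*The rate.* Let $r^*\ne0$ and $G(a)=S(a)+\Sigma U(a)-X^Ty$. If $G'(a^*)\dot a=0$, then $(0,-XU'(a^*)\dot a,\dot a)$ lies in the kernel of the derivative of the map above. Hence $G'(a^*)$ is invertible. Since $G(a^*)=0$ and $G(a^{(j)})=-A\Delta_j$, we have $\|a^{(j)}-a^*\|\le C\|\Delta_j\|$ for large $j$.

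Discard the null set $\|X\|^2=2-\mathcal L_\Theta$. Then $R-\kappa\|\cdot\|^2/2$ is strongly convex. With $e_j=f(\beta^{(j)})-f(\beta^*)\ge0$, (A.1) gives $e_j-e_{j+1}\ge c\|\Delta_j\|^2$. Convexity of $R$ gives
$$e_{j+1}\le\langle t^{(j)}-t^*,\beta^{(j+1)}-\beta^*\rangle+\tfrac12\|A\|\,\|\beta^{(j+1)}-\beta^*\|^2\le C\|a^{(j)}-a^*\|^2.$$
Thus $e_{j+1}\le C(e_j-e_{j+1})$. So $e_j$, $\Delta_j$ and $\beta^{(j)}-\beta^*$ all decay geometrically. ∎

### A.3 Proof of Theorem 4.1

We verify (A.3) in each case.

*Part 2.* The equations are now $x_i^Tr=\lambda_iS(a_i)$ and $y=r+\sum_i\lambda_iU(a_i)x_i$. Fix $J=\{i:x_i^Tr=0\}$, and let $W$ be the orthogonal complement of the columns in $J$. Then $r\in W$, and $\lambda_i=x_i^Tr/S(a_i)$ for $i\notin J$.

So $(r,a_{J^c})\mapsto(\lambda_{J^c},\operatorname{Proj}_Wy)$ is locally Lipschitz between spaces of equal dimension. The area formula and Fubini's theorem show that $\mathcal R$ is countable for almost every $(\lambda,y)$.

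*Full column rank.* Apply the area formula to $a\mapsto S(a)+\Sigma U(a)$. This suffices because $y\mapsto X^Ty$ is onto.

*Regular rules.* Let $m=\operatorname{rank}X$, which we may assume positive. We first cover the $a$-axis by countably many compact sets $K$ of two kinds:

- intervals on which $S$ is monotone;
- *thin* sets, for which $S(K)$ can be covered by $o(\delta^{-1/m})$ intervals of length $\delta$ as $\delta\to0$.

An exceptional point $t$ corresponds to an interval, possibly a single point, on which $S(a)=2t-a$. Intervals of monotonicity of $\psi$ also give sets of the first kind.

Where $\psi$ is $C^m$, let $Z=\{\psi'=\dots=\psi^{(m)}=0\}$. Outside $Z$ the zeros of $\psi'$ are isolated, which again gives sets of the first kind. Divide a compact interval into $M$ equal parts. By Taylor's theorem, $\psi$ oscillates by $o(M^{-m})$, uniformly, on the parts meeting $Z$. So compact parts of $Z$ give thin sets.

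It now suffices to consider solutions of (A.4) with each $a_i$ in one fixed set $K_i$ and with $r$ in a fixed ball. Let $J$ index the thin sets. Put $V=\operatorname{span}\{x_i:i\in J\}$, $W=V^\perp$, $d=\dim W$ and $w_i=\operatorname{Proj}_Wx_i$.

Cover the ball by grid cubes $Q=Q_V\times Q_W$ of side $\delta$. Since $\dim V\le m$, the conditions $x_i^Tr\in S(K_i)$, $i\in J$, leave only $o(1/\delta)$ possible cubes $Q_V$, independently of $y$.

For $i\notin J$, the set $I_i(Q)=\{U(a):a\in K_i,\ S(a)\in x_i^TQ\}$ is an interval. Its length is $\mu_i(x_i^TQ)$, where $\mu_i$ is the image under $S$ of the finite measure $dU$ on $K_i$. A solution with $r\in Q$ requires
$$\operatorname{Proj}_Wy\in Z_Q:=Q_W+\sum_{i\notin J}I_i(Q)w_i.$$
The volume of a sum of segments is the sum of the absolute determinants of its $d$-element sets of generators. Hence
$$\operatorname{vol}Z_Q\le C\sum_B\delta^{d-|B|}\prod_{i\in B}\mu_i(x_i^TQ),$$
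where $B$ runs over the index sets with $(w_i)_{i\in B}$ linearly independent.

Fix $Q_V$ and numbers $(s_i)_{i\in B}$. At most $C\delta^{|B|-d}$ cubes $Q_W$ satisfy $s_i\in x_i^TQ$ for all $i\in B$. Integrating against $\prod_{i\in B}\mu_i$ gives $\sum_{Q_W}\operatorname{vol}Z_Q\le C$. Summing over the possible $Q_V$,
$$\int_W\delta\sum_Q1_{Z_Q}\longrightarrow0.$$
By Fatou's lemma, for almost every $y$ the residuals in question are covered by $o(1/\delta)$ cubes along some sequence $\delta\to0$. They therefore have zero $\mathcal H^1$-measure. ∎

### A.4 Proof of Theorem 4.2

Notation in the last two subsections is local. A *ridge sum* is a finite sum of functions $g_i(a_i^Tx)$. It is of class $C^k$ if all the $g_i$ are. Every polynomial is a ridge sum. The following lemma is proved in Section A.5.

**Lemma A.1.** *Let $D\ge6$ be even. There exist integers $d,m$, a $C^{D-1}$ ridge sum $\Phi(c,z)$ on $\mathbb R^m\times\mathbb R^{2d+1}$, a bounded set $\mathcal C\subset\mathbb R$, 1-periodic $C^D$ functions $\sigma_1,\sigma_2$, and a bounded smooth curve $\gamma:(0,1)\to\mathbb R^d$, with the following properties.*

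1. *$\gamma$ has no limit at $0$, and $\|\gamma^{(j)}(\tau)\|\le C_j\tau^{-3j}$ for all $j$.*
2. *For each $y\in[0,1]^{2d+1}$ there is $c\in\mathcal C^m$ such that $\Phi-y^Tz$ and its full gradient are $O(\tau^{D-2})$ at $(c,z)$ whenever $\|z-(\gamma(\tau),0)\|\le3\tau$.*
3. *For each $c\in\mathcal C$, every real number is a sum $v_1+v_2$ with $\sigma_l(v_l+h)=c+O(|h|^D)$ for $l=1,2$.*

Take $N=3K+4$ and $D=12N$. Write $z=(\rho,w,\tau)\in\mathbb R^d\times\mathbb R^d\times\mathbb R$.

*A valley along $\gamma$.* Choose $W\in C^K(\mathbb R;\mathbb R^d)$ with $\|W'\|\le1/2$ and $W(\tau)=\tau^N\gamma(\tau)$ for small $\tau>0$. Let $Q_l'(\tau)=\tau+W_l(\tau)$. With stars denoting convex conjugates, define the $C^{K+1}$ ridge sum
$$V(z)=-\tau^{4N}+\|\tau^N\rho-w\|^2+\sum_{l=1}^d\{Q_l(\tau)+Q_l^*(\tau+w_l)-\tau(\tau+w_l)\}.$$
The last sum is comparable to $\|w-W(\tau)\|^2$. Its $w$-gradient is comparable in norm to $\|w-W(\tau)\|$, and its $\tau$-derivative is $O(\|w-W(\tau)\|)$.

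For bounded $\rho$ and small $\tau>0$, the $\rho$- and $w$-derivatives of $V$ therefore give
$$\|\tau^N\rho-w\|+\|w-W(\tau)\|\le C\tau^{-N}\|\nabla V\|.$$
The $\tau$-derivative then gives
$$\|\nabla V\|\ge C^{-1}\tau^{5N}.\tag{A.5}$$

*A separable function.* For a small $\alpha>0$, write
$$\alpha(\Phi-V)=\sum_ig_i(a_i^Tx),\qquad x=(c,z),$$
on a large ball, where $g_i\in C^{K+1}$ and $|g_i''|\le1/2$ on $\mathbb R$. By rescaling the directions and adding terms with $g_i=0$ before choosing $\alpha$, we may assume $a_i\ne0$ and $\sum_ia_ia_i^T=I$.

Put $H_i(s)=s^2/2+g_i(s)$. For $\omega=(\theta,z,v_1,v_2)$ with $v_1,v_2\in\mathbb R^m$, define
$$F(\omega)=\sum_iH_i^*(\theta_i)-\frac{\|z\|^2}2+\sum_{l,\mu}\int_0^{v_{l\mu}}\sigma_l,\qquad B\omega=\sum_i\theta_ia_i+(v_1+v_2,-z).$$
Thus $F=\sum_iF_i(\omega_i)$, where each $F_i'$ is Lipschitz and $C^K$.

Fix $y'\in[0,1]^m$ and $y''\in[0,1]^{2d+1}$. Restrict $F$ to the affine space $B\omega=(y',\alpha y'')$, and let $\nabla F$ denote the gradient within this space.

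Take $c$ from property 2 for $y''$. By property 3 and periodicity, choose bounded $v_1^*,v_2^*$ with sum $y'-c$ such that $\sigma_l(v_{l\mu}^*+h)=c_\mu+O(|h|^D)$. Put
$$x=(c,z),\qquad \tilde v_l=v_l-v_l^*,\qquad e_i=\theta_i-H_i'(a_i^Tx).$$

For a small $\tau_0$, let $\mathcal U$ be the part of the affine space where $0<\tau\le\tau_0$ and each of $\|\rho-\gamma(\tau)\|$, $\|w\|$, $\|\tilde v_1\|$, $\|\tilde v_2\|$ is at most $\tau$. Write $\mathsf o$ for any quantity that is $O(\tau^{12N-2})$.

The sum $\mathcal E=\sum_i\{H_i^*(\theta_i)+H_i(a_i^Tx)-\theta_ia_i^Tx\}$ is comparable to $\|e\|^2$. Substituting the constraint, and subtracting a constant from $F$, we find on $\mathcal U$ that
$$F=\alpha V+\mathcal E+\mathsf o,\qquad\sum_ie_ia_i=(-\tilde v_1-\tilde v_2,\ \alpha\nabla V)+\mathsf o.\tag{A.6}$$

Moreover, $\|\nabla F\|$ is the minimum over $\lambda=(\lambda',\lambda'')$ of the norm of
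$$\big((H_i^{*\prime}(\theta_i)-a_i^T\lambda)_i,\ \ \lambda''-z,\ \ \sigma_1(v_1)-\lambda',\ \ \sigma_2(v_2)-\lambda'\big).$$
Taking $\lambda=x$ gives $\|\nabla F\|\le C\|e\|+\mathsf o$. The minimizing $\lambda$ is within $C\|\nabla F\|+\mathsf o$ of $x$, so $\|e\|\le C\|\nabla F\|+\mathsf o$. With (A.5) and (A.6), this yields
$$\|\nabla F\|\ge C^{-1}\tau^{5N}\quad\text{on }\mathcal U.\tag{A.7}$$

*A nonconvergent orbit.* Let $T\omega=\omega+h\nabla F(\omega)$, where $h>0$ and $h\operatorname{Lip}(\nabla F)\le1/2$. We choose $\tau_0$ after $h$. The map $T$ is a homeomorphism, and
$$F(T\omega)\ge F(\omega)+\tfrac h2\|\nabla F(\omega)\|^2.$$

Define $\mathcal W=\{\omega\in\mathcal U:\|\tilde v_1-\tilde v_2\|\le-F(\omega)\}$. On $\mathcal W$, (A.6) gives
$$|F|\le C\tau^{4N},\qquad\|e\|+\|\tilde v_1\|+\|\tilde v_2\|+\|\nabla F\|\le C\tau^{2N},\qquad\|\rho-\gamma(\tau)\|+\|w\|\le C\tau^N.\tag{A.8}$$

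Suppose $\omega\in\mathcal W$ and $\tau\le\tau_0/2$. Then $\|T^{-1}\omega-\omega\|\le C\tau^{2N}$. Together with (A.8) and $\|\gamma'\|\le C\tau^{-3}$, this gives $T^{-1}\omega\in\mathcal U$.

This backward step lowers $F$ by at least $C^{-1}\tau^{10N}$. It changes $v_1-v_2$ by $-h\{\sigma_1(v_1)-\sigma_2(v_2)\}$ evaluated at $T^{-1}\omega$, which is $\mathsf o$. Hence $T^{-1}\omega\in\mathcal W$.

The set $\mathcal W$ contains points with $F<0$ and arbitrarily small $\tau$. Indeed, take $\rho=\gamma(\tau)$, $w=W(\tau)$ and $\tilde v_1=\tilde v_2=0$, and meet the constraint with $e=O(\tau^{4N-1})$.

Follow such a point backward. By (A.8), $\tau$ stays bounded below, so $F$ decreases by a fixed amount at each step. Since $F$ is bounded on $\mathcal W$, the orbit reaches $\mathcal W\cap\{\tau\ge\tau_0/2\}$. Each step changes $\tau$ by at most a factor of two, so the number of steps tends to infinity as the initial $\tau$ tends to zero.

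By compactness, some point of $\mathcal W$ therefore has its whole forward orbit in $\mathcal W$. Along this orbit $F$ increases and is bounded, so $\tau\to0$ by (A.7). Between consecutive values of $\tau$, the curve $\gamma$ varies by $O(\tau^{2N-3})$. By (A.8), every cluster point of $\gamma$ at $0$ is a limit point of $\rho$. The orbit does not converge.

*Realization as TISP.* Let $X=(BB^T)^{-1/2}B$. Then $A$ is the projection onto $\ker B$, and (2.1) gives
$$Xt^{(j)}=y,\qquad t^{(j+1)}=t^{(j)}-A\psi(t^{(j)}).$$
Since $B$ has no zero column, the range of $B^T$ contains a vector $b$ with no zero entry. The orbits above lie in a cube $[-M,M]^p$ that does not depend on $y'$, $y''$ or $h$.

Choose $o_i$ with the sign of $b_i$ and with the $|o_i|$ large and far apart. For small $h$, prescribe
$$\psi(o_i+s)=b_i-hF_i'(s)\qquad(|s|\le M).$$
This extends to a bounded odd $C^K$ function with $\psi(t)=t$ near $0$, $0\le\psi(t)\le t$ for $t\ge0$, and $-\varepsilon\le\psi'\le1$. So $\Theta(t)=t-\psi(t)$ is a rule of the required kind.

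Since $Ab=0$, the sequence $t^{(j)}=o+T^j\omega$ is the one generated by TISP from $\beta^{(0)}=o+\omega$ with response
$$y=Xo+(BB^T)^{-1/2}(y',\alpha y'').$$
These responses contain an open set. As $t^{(j)}$ does not converge, neither does $\beta^{(j)}$. ∎

### A.5 Proof of Lemma A.1

We encode the digits of $y$ in $c$. At scale $k$ we build a ridge sum that equals a digit times one coordinate of $z$ along a lattice walk. We then refine the walk without losing this identity at the earlier scales.

**Step 1: Scales.** Put $\nu=2D+5$, $d=62\nu+1$ and $L=10\nu$. Take a large even integer $q_1=1/\epsilon_0$, and define
$$\Pi_k=Lq_k^4(q_k^4+1),\qquad q_{k+1}=1/\epsilon_k=\Pi_kq_k^{6D}.$$
Then $\epsilon_{k-1}/2$ is an integer multiple of $\Pi_k\epsilon_k$, and
$$\bar\epsilon_k:=\sum_{j>k}\Pi_j\epsilon_j\le\frac{\epsilon_k}{100d}.$$

Let $\mathcal C$ consist of the numbers
$$c=\sum_{k\ge1}\epsilon_k(10L\delta_k-L/2),\qquad\delta_k\in\{0,\dots,q_k-1\}.$$
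Write $c^{>k}$ for the sum of the terms after the $k$th, so that $|c^{>k}|\le\bar\epsilon_k$.

We construct nearest-neighbor walks $\Gamma_k$ in $\epsilon_k\mathbb Z^d\times\{0\}\subset\mathbb R^{2d+1}$ with at most $\epsilon_k^{-2}$ edges. The walk $\Gamma_0$ runs along a unit segment. Each edge of $\Gamma_{k-1}$ is replaced by a string of *children* within sup-distance $\Pi_k\epsilon_k$ of it. Repeated traversals count as different edges.

Each edge $E$ receives a set $\Lambda(E)$ of at most $2\nu+6$ coordinates, empty for edges of $\Gamma_0$. If $E\in\Gamma_j$ has direction $i$ and midpoint $p$, put
$$Z_E=\{p_i-c^{>j}:c\in\mathcal C\},\qquad\operatorname{dev}_E(z)=\sum_{l\in\Lambda(E)\setminus\{i\}}|z_l-p_l|,$$
$$\operatorname{slack}_E(z)=\operatorname{dist}(z_i,Z_E)-\operatorname{dev}_E(z).$$
Every edge *binds* itself. If $E$ binds an edge of $\Gamma_{k-1}$, it also binds each of that edge's children, except those on which $\operatorname{slack}_E\ge\epsilon_k$ throughout. We maintain the following property.

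> **(I)** Each edge is bound by at most two edges. An edge bound by $E$ is parallel to $E$, and $\operatorname{dev}_E=0$ on it.

The slack is $d$-Lipschitz in the sup norm. So (I) implies that $\operatorname{slack}_E\ge0$ on $E$ and on all its descendants.

**Step 2: The ridge sum at scale $k$.** Suppose $\Gamma_{k-1}$ is given. In Steps 2–4 we use $\epsilon_k$ as the unit of length and drop $k$ from $q_k$ and $\Pi_k$. The vertices of $\Gamma_{k-1}$, numbered $s=1,2,\dots$, then have coordinates in $\Pi\mathbb Z$. There are at most $q^2+1$ of them.

Let $u$ be the coordinate of $z$ whose index is congruent to $k$ modulo $2d+1$. Among the first $d$ coordinates other than $u$, choose $2\nu$ *switches* $b=(b',b'')$ and $60\nu$ *positions* $x_g$. We call the indices $g$ *carriers*.

Let $\theta:\{0,1\}^\nu\to\{0,1\}$ be the majority function. Give each carrier one of the six weights
$$\vartheta_g\in\{\theta(b'),\ \theta(b''),\ 1-\theta(b'),\ 1-\theta(b''),\ \pm(\theta(b')-\theta(b''))\},$$
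using each weight $10\nu$ times. We identify weights with their multiaffine extensions.

Put $H=10Lq$, $\alpha_s=100dHs$ and $M_l=L(q^4+l)$ for $l=0,1$. Define sequences $G_{s,l}$ on $\mathbb Z$ by
$$G_{s,l}(j_0+h)=\delta\left\{\frac{h^{2\nu+1}}{(2\nu+1)!}+j_0\frac{h^{2\nu}}{(2\nu)!}\right\}$$
when $j_0\equiv\alpha_s+10L\delta\pmod{M_l}$, $0\le\delta<q$ and $-5L\le h<5L$, and by zero elsewhere.

They are supported on the *slots* $\alpha_s-5L+[0,H)+M_l\mathbb Z$. For each $l$, the slots are at least $98dH$ from one another and from $\Pi\mathbb Z$.

Let $S_{s,l}=\sum_jG_{s,l}(j)\mathsf B(\cdot-j)$, where $\mathsf B$ is the centered cardinal B-spline of degree $D$. It is $C^{D-1}$, has knots at the half-integers, and is supported in $[-\frac{D+1}2,\frac{D+1}2]$.

Write $T^aS=S(\cdot+a)$, and let $b(s)$ be the value of $b$ at vertex $s$. Define
$$\mathcal D_{g,s}=\sum_{v\in\{0,1\}^{2\nu}}\vartheta_g(v)\prod_{v_j=1}(T^{b_j-b_j(s)}-1)\prod_{v_j=0}(T-T^{b_j-b_j(s)}),$$
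$$\phi_k(c,z)=\sum_g\sum_s\{(\mathcal D_{g,s}S_{s,1})(c+x_g+u)-(\mathcal D_{g,s}S_{s,0})(c+x_g)\}.$$
This is a ridge sum whose arguments are $c+\ell^Tz$ plus integers, with $\ell\in\{0,1\}^{2d+1}$. If $\vartheta_g$ does not depend on a switch, neither does $\mathcal D_{g,s}$.

Fix an integer point $(c,z)$ with $c\equiv10L\delta-L/2\pmod\Pi$. We compute the contribution of a carrier near this point in three situations.

*Parked.* All its arguments are farther than $D$ from all slots. The contribution is zero.

*Off.* For some $v\in\{0,1\}$ we have $\vartheta_g(v,\dots,v)=0$, and all but at most one switch are congruent to $v$ modulo $\Pi$. The contribution is again zero.

Indeed, each product with nonzero weight then has at least $D+2$ factors of the form
$$\pm T^v\{T^a(T^h-1)+(T^a-1)\},\qquad a\in\Pi\mathbb Z,\ h\text{ small}.$$
Every term in its expansion has either two factors $T^a-1$ or $D+1$ factors $T^h-1$. Two factors of the first kind annihilate $S_{s,l}$. Also, $D+1$ small differences annihilate a spline of degree $D$ near an integer.

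*Loaded at $s$.* Here $x_g\equiv\alpha_s\pmod{M_0}$, the number $x_g+u$ is within $L$ of $\alpha_s+M_1\mathbb Z$, and $b_j-b_j(s)\in\{0,1\}$ for each switch on which $\vartheta_g$ depends. The contribution is the Taylor polynomial of degree $D$ of
$$\delta\,u\,\vartheta_g(b-b(s)).\tag{A.9}$$

To see this, note that only the index $s$ contributes. The relevant coefficients $G_{s,l}(j)$ equal $\delta j^{2\nu+1}/(2\nu+1)!$ plus a polynomial of degree less than $2\nu$. If the splines are replaced by these polynomials, taking the $2\nu$ differences gives exactly (A.9).

Write this polynomial identity as $\sum_\ell p_\ell(c+\ell^Tz)=$ (A.9). For a multi-index $\mathbf a$ of order $r\le D$, set
$$M(c)=\sum_\ell(1,\ell)^{\mathbf a}\,p_\ell(c+\ell^Tz).$$
Then $M^{(r)}$ is the $\mathbf a$-derivative of (A.9), which is constant in $c$. So $M$ has degree at most $r$. The $\mathbf a$-derivative of the spline expression is $\sum_jM(j)\mathsf B^{(r)}(c-j)$. By the differentiation formula for B-splines and their partition of unity, this also equals $M^{(r)}$. The claim follows.

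Call an integer point $z$ *good* if $\phi_k=\delta u$ near $(c,z)$ for all $\delta$ and all $c$ as above.

**Step 3: The walk.** For each edge $E'$ of $\Gamma_{k-1}$, with direction $i$, choose a half $b^*\in\{b',b''\}$ that does not contain coordinate $i$. Choose two carriers with weights $\theta(b^*)$ and $1-\theta(b^*)$.

Their positions must avoid the directions of $E'$ and of the next edge. They must also avoid $\Lambda(E)$ for every $E$ binding either of these two edges. By (I), at most $4(2\nu+6)+2<10\nu$ coordinates are forbidden, so the choice is possible.

To each point of $E'$ with $z_i=t\in L\mathbb Z$ we assign *target displacements* of the positions.

- Displace the two chosen positions by integers in $[0,\Pi)$ so that $x_g\equiv\alpha_s\pmod{M_0}$ and $x_g+u\equiv\alpha_s\pmod{M_1}$, where $s$ is the initial vertex of $E'$. This is possible because $\gcd(M_0,M_1)=L$ divides $u$.
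- Displace all other positions by the least $\xi\in\{0,10H,20H\}$ for which $\xi+[-H,2H]$ and $t+\xi+[-H,2H]$ miss all slots. The first interval always misses them, and each of the two families of slots excludes at most one choice. If $\operatorname{dist}(t,\Pi\mathbb Z)\le90dH$, then $\xi=0$.

The chosen carriers are then loaded and the others are parked. They remain so if $z_i$ advances by at most $L$ and any switches are raised by one.

At each such point of $E'$ except the terminal vertex, in order, make the following moves by unit steps, one coordinate at a time.

1. Move to their targets the positions whose weights vanish at $(0,\dots,0)$.
2. Raise every switch by one.
3. Move all remaining positions to their targets.
4. Lower every switch by one.
5. Advance $L$ units along $E'$.

At the start of the whole walk, begin at the targets and omit moves 1–4.

There is one modification. If the preceding edge used the other half $b^\circ$, then at the initial vertex $s$ choose an extra carrier with weight $\theta(b^\circ)-\theta(b^*)$, avoiding the same forbidden coordinates. Load it at $s$ in move 1, and park it in move 3.

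Every point visited is good. In moves 1 and 3, all carriers that move are off, and the weight of the remaining loaded carrier has Taylor polynomial $1$ to degree $D$. In the other moves, the loaded weights sum to $1$ and all other carriers are parked.

These steps are the children of $E'$, and together they form $\Gamma_k$. Its number of edges is at most $Cq\Pi/\epsilon_k\le\epsilon_k^{-2}$.

On each child, at most five carriers fail to stay parked. Let $\Lambda$ of that child consist of their positions, the switches and $u$.

**Step 4: Verification of (I).** Suppose $E$ binds $E'$. The set $Z_E$ lies within $H$ of $\Pi\mathbb Z$ and within $1$ of $L/2+L\mathbb Z$. The carriers loaded along $E'$, including those inherited from the preceding edge, have positions outside $\Lambda(E)\cup\{i\}$. Consider the children created at a given $t$.

If $\operatorname{dist}(t,\Pi\mathbb Z)>50dH$, then $\operatorname{dev}_E\le20dH$ and $|z_i-t|\le21H$ on them. So the slack is at least $1$.

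Otherwise $\xi=0$ both at $t$ and at the preceding point. During moves 1–4 we have $\operatorname{dev}_E\le2\nu$ and $\operatorname{dist}(z_i,Z_E)\ge L/2-2$, so the slack is again at least $1$. During move 5, the edges are parallel to $E$ and $\operatorname{dev}_E=0$.

This proves the second assertion of (I). It also shows that a child bound by $E$ comes within $1$ of $Z_E$ in coordinate $i$.

Return to the original units. If $E=E'$, then $Z_E$ is within $\bar\epsilon_{k-1}$ of the $i$th coordinate of the midpoint of $E'$. If $E$ is an older edge, then $Z_E$ is within $\bar\epsilon_{k-1}$ of $\epsilon_{k-1}\mathbb Z$. A child cannot be close to both. It is therefore bound by itself and at most one other edge.

**Step 5: The identities survive refinement.** Put $\Phi_k=\epsilon_k\phi_k(\cdot/\epsilon_k)$, and write $u_k$ for the coordinate $u$ at scale $k$. We claim that
$$\Phi_k-\delta_ku_k\text{ and its derivatives up to order }D-1\text{ vanish at }(c,z)\tag{A.10}$$
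whenever $c\in\mathcal C$ has $k$th digit $\delta_k$ and $z\in\Gamma_j$ with $j\ge k$.

Let $z$ lie on an edge $E\in\Gamma_k$ or on one of its descendants. Let $E$ have direction $i$ and midpoint $p$. Let $n$ be the lower endpoint of $E$ if $z_i+c^{>k}\le p_i$, and the upper endpoint otherwise.

Carriers parked along $E$ contribute nothing near $(c,z)$. For the others, $\ell$ is supported in $\Lambda(E)$. Since $z$ is within $\bar\epsilon_k$ of $E$ and
$$\operatorname{dev}_E(z)\le\operatorname{dist}(z_i,Z_E)\le|z_i+c^{>k}-p_i|,$$
we have $|c^{>k}+\ell^T(z-n)|\le\epsilon_k/2$.

Thus every argument lies in the same closed polynomial piece of its spline as at $(c-c^{>k},n)$. These polynomials sum to $\delta_ku_k$ because $n$ is good. As the splines are $C^{D-1}$, (A.10) follows.

**Step 6: Assembly.** Define
$$\Phi(c,z)=\sum_{\mu=1}^m\sum_{k\ge1}w_{k,\mu}\Phi_k(c_\mu,z),\qquad w_{k,\mu}=q_k^{-\mu}\prod_{\substack{1\le j<k\\ j\equiv k\ (\mathrm{mod}\ 2d+1)}}q_j^{-m}.$$
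The ridge directions belong to a fixed finite set. On bounded intervals, the univariate components of $\Phi_k$ have $C^{D-1}$ norm $O(\epsilon_k^{-D})$.

Also $q_{k+1}\le q_k^{6D+9}$, and $w_{k,\mu}\le q_{k-2d-1}^{-m}$ for $k>2d+1$. So for large $m$ the series defines a $C^{D-1}$ ridge sum.

The weights form mixed-radix expansions. For any $y\in[0,1]^{2d+1}$, we can therefore choose digits with
$$\sum_{k,\mu}w_{k,\mu}\delta_{k,\mu}u_k=y^Tz.$$

Let $\Gamma$ be the set of subsequential limits of points $z_k\in\Gamma_k$. By (A.10), $\Phi-y^Tz$ and its derivatives up to order $D-1$ vanish on $\{c\}\times\Gamma$. Every point of $\Gamma_k$ is within $C\epsilon_k$ of $\Gamma$. The initial vertices of the walks converge to a point $(\rho^*,0)\in\Gamma$.

During $\tau\in[\epsilon_k/2,\epsilon_k]$, let $\gamma$ run from $\rho^*$ to the initial vertex of $\Gamma_k$, along $\Gamma_k$, and back the same way. Give each segment equal time, using a fixed smooth profile that is constant near its ends. At all other times put $\gamma=\rho^*$.

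Each segment takes time at least $\epsilon_k^3/8$, and each walk has diameter at least $1/2$. This gives property 1. Since $\operatorname{dist}((\gamma(\tau),0),\Gamma)\le C\tau$, Taylor's theorem gives property 2.

For property 3, let $B_0=1$ and $B_k=(q_1\cdots q_k)^4\le q_k^5$. Every real number is an integer plus
$$\sum_{k\ge1}\sum_{r=1}^4\frac{a_{k,r}}{B_{k-1}q_k^r},\qquad a_{k,r}\in\{0,\dots,q_k-1\}.$$
Choose smooth $q_k$-periodic functions $\chi_k$ with $C^D$ norm $O(q_k)$, equal to $\delta$ on $[\delta-\frac14,\delta+\frac14]$ for $\delta=0,\dots,q_k-1$. Put
$$\sigma_l(v)=\sum_{k\ge1}\epsilon_k\{10L\chi_k(B_{k-1}q_k^{2l-1}v)-L/2\}.$$
This series converges in $C^D$ and is 1-periodic.

Suppose $v_l$ has digits $a_{k,2l-1}=\delta_k$ and $a_{k,2l}=0$ for all $k$. Then every term is constant near $v_l$, so $\sigma_l(v_l+h)=c+O(|h|^D)$. Places $3,4$ remain free in $v_1$, and places $1,2$ remain free in $v_2$.

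Given a real number, subtract the prescribed parts of $v_1$ and $v_2$. Distribute the digits of the remainder among the free places, and give its integer part to $v_2$. This proves property 3. ∎
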